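# Hyperbolicity of renormalization for circle maps with small breaks, via the Denjoy–Koksma inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk, Gorbovickis and Yampolsky proved that renormalization has a hyperbolic horseshoe on piecewise analytic circle maps of bounded type with several small breaks. We give a short proof whose only dynamical input is the Denjoy–Koksma inequality for a rigid rotation. We also identify the local stable manifolds with conjugacy classes. Finally, we prove the accompanying $C^{1+\alpha}$ rigidity theorem directly, and remove its hypothesis that the break orbits are separated.

## 1. Introduction

The *break* of a piecewise smooth circle homeomorphism $f$ at $x$ is $\beta_f(x)=\log\big(f'(x-)/f'(x+)\big)$.

**Known results.** For one break, renormalization and rigidity were developed in [KV, KK, KT], and hyperbolicity in [KT, KY]. For several breaks, renormalizations approach piecewise Möbius maps [CS1, GK]. When the breaks sum to zero, $C^1$ rigidity is known for bounded combinatorics [CS2] and for typical combinatorics [BT].

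Without the zero-sum condition, the best results are those of Goncharuk, Gorbovickis and Yampolsky [GGY1]. For bounded type and small breaks, they obtain a hyperbolic horseshoe (their main result, Theorem 5.2), analytic local stable manifolds (Theorem 5.3), and $C^{1+\alpha}$ rigidity (Theorem 5.4). The rigidity theorem assumes that the breaks stay uniformly separated under renormalization, and the permitted size of the breaks depends on the separation.

The proof in [GGY1] starts from the renormalization theory of analytic circle diffeomorphisms. It uses Yoccoz's linearization theorem, quasiconformal surgery and a commutator estimate, and enlarges the space of maps in several stages. A second proof [GGY2] treats generalized interval exchanges with bounded geometry. It relies on Ghazouani's analysis of projective exchanges and on Schwarzian estimates of Ghazouani and Ulcigrai.

**What is new.** We keep the framework of [GGY1] and its idea of perturbing from zero breaks, but need none of these tools. At a rotation, the derivative of renormalization is a rescaled Birkhoff sum. The second derivative of a tangent vector has mean zero, so the Denjoy–Koksma inequality makes it contract. What remains is an explicit triangular matrix. The whole proof of the main theorem is Section 3.

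Sections 4 and 5 prove the other two theorems of [GGY1] in stronger form. In particular, Theorem C answers the question raised after [GGY1, Theorem 5.4]: the separation hypothesis can be dropped.

**Classical facts used** (see [H, Chapters VI and VII]). Let $\rho$ be irrational and let $q$ be the denominator of one of its convergents.

* **Denjoy–Koksma.** If $\psi$ has bounded variation and mean zero on $\mathbb R/\mathbb Z$, then $\big|\sum_{i<q}\psi(x+i\rho)\big|\le\operatorname{Var}\psi$.
* **Denjoy theory** (only in Sections 4 and 5). Let $f$ be a piecewise smooth circle homeomorphism with rotation number $\rho$ and $V=\operatorname{Var}\log f'<\infty$. Then $f$ is topologically conjugate to the rotation, $|\log (f^q)'|\le V$, and $f$ is ergodic for Lebesgue measure.

## 2. Setting and statements

Fix $K\ge0$ and $M\ge1$. An irrational number has *type $M$* if its partial quotients are at most $M$. For the domain $W$ of [GGY1] we take the disc $\{|z|<10\}$.

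**Tuples.** A *tuple* $\zeta$ consists of functions $f_1,\dots,f_{K+2}$, holomorphic in $W$ and continuous on $\overline W$, and marked points $s_1,\dots,s_{K+1}$, one of which is $s_l=0$. We use the supremum norm. Put $s_0=-1$, $s_{K+2}=f_l(0)$, and
$$(g_j^-,g_j^+)=(f_j,f_{j+1})\quad(j\ne l),\qquad (g_l^-,g_l^+)=(f_{K+2}\circ f_l,\ f_1\circ f_{l+1}).$$
The space $\mathcal B^\beta$ of tuples with breaks $\beta=(\beta_1,\dots,\beta_{K+1})$ is defined by
$$f_{l+1}(0)=-1,\qquad g_j^-(s_j)=g_j^+(s_j),\qquad \log\frac{(g_j^-)'(s_j)}{(g_j^+)'(s_j)}=\beta_j. \tag{1}$$

A real tuple in $\mathcal B^\beta$ is *ordered* if $s_0<\dots<s_{K+2}$ and $f_j'>0$ on the $j$-th *piece* $[s_{j-1},s_j]$. It then defines a homeomorphism of the circle $[s_0,s_{K+2}]/(s_0\sim s_{K+2})$, equal to $f_j$ on the $j$-th piece. Two ordered tuples have the *same combinatorics* if an orientation-preserving conjugacy matches their marked points. In the language of [GGY1], they have the same rotation number and the same positions of the breaks.

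A *model* is an ordered tuple $\omega$ with
$$f_j(z)=z+t_j,\qquad t_j=\theta\ \ (j\le l),\qquad t_j=-1\ \ (j>l),$$
where $\theta\in(0,1)$ has type $M$ and the marked points lie on distinct orbits. It is a rotation of a circle of length $1+\theta$. The models form the set $\hat\Lambda_M^K$ of [GGY1].

**Renormalization.** Let $\mathcal R$ denote two steps of the usual renormalization; this is $\mathcal R^2$ in [GGY1]. Let $G$ be the Gauss map. For a model, $\mathcal R^n\omega$ is the first return map to $[-\lambda,\lambda G^{2n}(\theta)]$, rescaled by $1/\lambda$, where
$$\lambda=\theta\,G(\theta)\cdots G^{2n-1}(\theta).$$
Each marked point is replaced by the first point of its backward orbit in this interval. The return times are the denominators $q_{2n-1},q_{2n}$ of the rotation number $\theta/(1+\theta)$. For either return time $q$,
$$(M+1)^{-2n}\le\lambda\le2^{-n},\qquad q\lambda\le2. \tag{2}$$
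Writing hats for the new data, we have
$$\hat f_j(z)=\lambda^{-1}w_j(\lambda z),\qquad \lambda=-w_{\hat l+1}(0),\qquad \hat s_j=\lambda^{-1}p_j^{-1}(s_{\pi(j)}). \tag{3}$$
Here $w_j$ and $p_j$ are compositions ("words") of the $f_i$, and $\pi$ is a permutation.

Keeping the words and $\pi$ fixed, (3) defines the *branch* of $\mathcal R^n$ at $\omega$ on all nearby tuples. At $\omega$, the letters of $w_j$ are evaluated at points $\lambda z+\tau$ with $|\tau|\le2$. These have modulus at most $8$ even for $|z|<12$. So the branch is holomorphic and bounded, with compact derivative, on a ball whose radius depends only on $K,M,n$. The maps $\hat f_j$ are univalent in $W$, being close to translations on a larger disc.

Let $(\omega_k)_{k\in\mathbb Z}$ be an $\mathcal R$-orbit of models, and let $\mathcal R_k$ be the branch of $\mathcal R$ at $\omega_k$. Given $\beta$, let $\mathcal B_0=\mathcal B^\beta$. Let $\mathcal B_k$ be the space whose breaks are the entries of $\beta$, permuted along with the marked points.

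**Theorem A (hyperbolicity).** *There are $\delta,C>0$, depending only on $K$ and $M$, with the following property. For every orbit of models and every real $\beta$ with $\|\beta\|_1\le\delta$, there are chart balls $\mathcal V_k\subset\mathcal B_k$ of uniform radius near $\omega_k$ such that:*

1. *There is a unique orbit $\zeta_{k+1}=\mathcal R_k\zeta_k$ with $\zeta_k\in\mathcal V_k$ for all $k\in\mathbb Z$. It is real and depends analytically on $\beta$, with $\|\partial_\beta\zeta_k\|\le C$ and $\zeta_k=\omega_k$ at $\beta=0$. It consists of tuples of Möbius maps.*
2. *This orbit is uniformly hyperbolic, with $K+1$ unstable directions.*
3. *The tuples in $\mathcal V_0$ whose forward orbits stay in the $\mathcal V_k$ form an analytic submanifold $W^s\subset\mathcal B^\beta$ of codimension $K+1$. Their orbits approach $(\zeta_k)$ exponentially fast.*

The union of the orbits $(\zeta_k)$ is the horseshoe.

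**Theorem B (stable manifolds are local conjugacy classes).** *The constants can be chosen so that every real tuple in $W^s$ is ordered and has the combinatorics of $\omega_0$, and along its orbit the branches are true first return maps. Conversely, in a neighbourhood of $\zeta_0$ of uniform size, every ordered tuple of $\mathcal B^\beta$ with these combinatorics lies in $W^s$.*

**Theorem C (rigidity).** *For every $M$ there is $\delta>0$ with the following property. Let $f,g$ be circle homeomorphisms that are piecewise $C^{2+\kappa}$, $0<\kappa\le1$, with finitely many pieces and positive one-sided derivatives. Let their rotation number have type $M$. Suppose that $h\circ f=g\circ h$ for an orientation-preserving homeomorphism $h$, and that*
$$\beta_g\circ h=\beta_f,\qquad \sum_x|\beta_f(x)|\le\delta .$$
*Then $h$ is a $C^{1+\alpha}$ diffeomorphism, where $\alpha=\alpha(M,\kappa)>0$.*

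Theorem C covers the pairs of [GGY1, Theorem 5.4]. Gluing the endpoints of a pair gives a circle map of type $M+1$, in which the break $\beta_l$ is shared between $0$ and the glued point. A smooth change of coordinate on the interval, with suitable derivatives at the endpoints, moves all of this break to $0$.

## 3. Proof of Theorem A

In Sections 3 and 4, constants depend only on $K$ and $M$.

### 3.1. Charts

A variation of a model $\omega$ is $x=(v,\dot s)$, where $v=(v_j)$ varies the maps and $\dot s\in\mathbb C^K$ varies the nonzero marked points. We also write $v$ for the function on $[-1,\theta]$ equal to $v_j$ on the $j$-th piece, and differentiate it piecewise.

Linearize (1) at $\omega$ with $\beta=0$. The vector $\dot s$ drops out, because $g_j^-\equiv g_j^+$ at $\omega$. The conditions with $j\neq l$ say that $v$ is $C^1$ on each side of $0$. The conditions with $j=l$ read
$$v_{K+2}^{(r)}(\theta)+v_l^{(r)}(0)=v_1^{(r)}(-1)+v_{l+1}^{(r)}(0),\qquad r=0,1.$$
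So the kernel $X$ of the linearization is given by
$$v\text{ is }C^1\text{ on }[-1,0]\text{ and on }[0,\theta],\qquad v_{l+1}(0)=0,\qquad \int_{-1}^\theta v'=\int_{-1}^\theta v''=0. \tag{4}$$

The linearization has a uniformly bounded right inverse. Indeed, affine $v_j$ realize any jumps of $v$ and $v'$ at the nonzero marked points. Adding one quadratic polynomial to all the $v_j$ then adjusts the three remaining quantities in (4).

The implicit function theorem now represents $\mathcal B^\beta$ near $\omega$ as a graph over a ball in $X$ of uniform radius. This chart is holomorphic in $(\beta,x)$ and real for real data.

For real $(\beta,x)$ small enough, depending on $\omega$, the tuple is ordered and (3) is its true first return map. The return orbit of a new nonzero marked point meets exactly one old marked point. The two new germs at $0$ are, up to scale, $g_l^\pm$ followed by a common smooth map. By the chain rule, the image satisfies (1) with permuted breaks. By the identity theorem, this holds on the whole chart ball. Thus $\mathcal R_k$ maps $\mathcal B_k$ to $\mathcal B_{k+1}$.

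### 3.2. The derivative at a rotation

Let $w_j=f_{i_q}\circ\dots\circ f_{i_1}$ be a word of $\mathcal R^n$ at $\omega$. All its letters are translations, so differentiating (3) gives
$$\hat v_j(z)=\lambda^{-1}\sum_{r=1}^{q}v_{i_r}(\lambda z+\tau_r)+\text{const},\qquad \tau_r=t_{i_1}+\dots+t_{i_{r-1}}. \tag{5}$$
The constant comes from the variation of $\lambda$. Hence $D\mathcal R$ preserves the filtration $S\subset U\subset E\subset X$, where
$$S=\{v=0\},\qquad U=\{\text{all }v_j\text{ constant}\},\qquad E=\{\text{all }v_j\text{ affine}\}.$$
The affine space $\omega+U$ consists of the translation tuples obtained by varying $\theta$ and the marked points. It has dimension $K+1$.

**Lemma 1.** *On $S$, $U/S$ and $E/U$, the operator $D\mathcal R^n$ multiplies by $\lambda^{-1}$ (up to a permutation), $\lambda^{-2}$ and $\lambda$, respectively. On $X/E$ its norm is at most $C\lambda$.*

*Proof.* The claim for $S$ is read from (3). On $U/S$ the multiplier is $(G^{2n})'(\theta)=\lambda^{-2}$.

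On $E$, (4) says that $v'$ is constant on each side of $0$ and has mean zero. So $v_j'=c\,t_j$ for one number $c$, which is a coordinate on $E/U$. By (5),
$$\hat v_j'=c\sum_r t_{i_r}=c\lambda\,\hat t_j .$$

Now let $x\in X$ with $\|x\|\le1$. By Cauchy's estimates, $v_j''$ and $v_j'''$ are uniformly bounded on $\{|z|\le8\}$. So $v''$ has uniformly bounded variation on the circle, and it has mean zero by (4).

If $z$ is interior to the $j$-th new piece, (5) shows that $\hat v_j''(z)/\lambda$ is a Birkhoff sum of $v''$ of length $q$. Denjoy–Koksma gives $|\hat v_j''(z)|\le C\lambda$. On all of $W$, (5) and (2) give $|\hat v_j'''|\le Cq\lambda^2\le 2C\lambda$. Therefore
$$\max_j\sup_W|\hat v_j''|\le C\lambda .$$

This bounds the distance from the image of $x$ to $E$. Indeed, subtract the element of $E$ that has the same $\dot s$, the same value at $0-$ and the same slope at $0+$. By (4), the remainder has derivative $O(\lambda)$ on both sides of $0$, and it vanishes at $0\pm$. So each of its components has a $1$-jet of size $O(\lambda)$ at some point, and is $O(\lambda)$ on $W$. ∎

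Write $X=U\oplus Y$ with $Y=\{\dot s=0,\ v_l(0)=0\}$. Then $D\mathcal R_k$ is block triangular, with diagonal blocks $A_k$ on $U$ and $B_k$ on $Y\cong X/U$.

Both $A_k^{-1}$ and $B_k$ are themselves uniformly bounded and block triangular. By Lemma 1, the diagonal blocks of their $n$-fold products are $O(2^{-n})$. The off-diagonal block of such a product is a sum of $n$ terms of that size. Hence
$$\|(A_{k+n-1}\cdots A_k)^{-1}\|+\|B_{k+n-1}\cdots B_k\|\le C(n+1)2^{-n}. \tag{6}$$

### 3.3. Turning on the breaks

We use the contraction argument of Perron and Irwin [I]. At $\omega_k$, put
$$|u|=c\sup_{n\ge0}\,(3/2)^n\|(A_{k-1}\cdots A_{k-n})^{-1}u\|,\qquad |y|=\sup_{n\ge0}\,(3/2)^n\|B_{k+n-1}\cdots B_ky\|,$$
and $|(u,y)|=\max(|u|,|y|)$. By (6), these norms are uniformly equivalent to the old ones. In them $A_k^{-1}$ and $B_k$ have norm at most $2/3$. Fix $c>0$ so small that the block $Y\to U$ has norm at most $1/20$.

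In the charts, write $\mathcal R_k$ as
$$x=(u,y)\longmapsto(A_ku,B_ky)+N_k(\beta,x).$$
Let $\mathcal V_k=\{|x|\le\varepsilon\}$. Take $\varepsilon$ small and then $\delta$ small. By Cauchy's estimates, $N_k(\beta,\cdot)$ is $\frac1{10}$-Lipschitz on $\mathcal V_k$, and $|N_k(\beta,0)|\le C\|\beta\|_1\le\varepsilon/10$. A sequence $(x_k)$ is an orbit exactly when
$$u_k=A_k^{-1}\big(u_{k+1}-N_k^u(\beta,x_k)\big),\qquad y_k=B_{k-1}y_{k-1}+N_{k-1}^y(\beta,x_{k-1}). \tag{7}$$

The right side of (7) maps the ball $\sup_k|x_k|\le\varepsilon$ strictly into itself and is a $\frac45$-contraction. This is true in each of three settings:

* for $k\in\mathbb Z$;
* for $k\ge0$, with $y_0$ prescribed;
* for $k\le0$, with $u_0$ prescribed.

In each setting the fixed point is unique, holomorphic in the data (including complex $\beta$), and real for real data. The first setting gives the orbit $(\zeta_k)$. After halving $\delta$, Cauchy's estimate bounds $\partial_\beta\zeta_k$.

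The second setting shows that $W^s$ is the graph of a holomorphic map $y_0\mapsto u_0$. For two solutions, let $D_n=\sup_{k\ge n}|x_k-x_k'|$. Then (7) gives $D_{n+1}\le\frac45D_n$ and $|u_0-u_0'|\le\frac45D_0$. It follows that
$$|x_n-x_n'|\le(4/5)^n|y_0-y_0'|,\qquad |u_0-u_0'|\le\tfrac45|y_0-y_0'| .$$
This proves part 3.

In the same way, the third setting gives a graph over a ball in $U$, of slope at most $4/5$, whose backward orbits converge at rate $4/5$. Both constructions can start at any index, and by uniqueness the graphs are locally invariant. Their tangent spaces at the $\zeta_k$ therefore form an invariant, uniformly transverse splitting $E^s\oplus E^u$, with these rates and with $\dim E^u=K+1$. This proves part 2.

It remains to see that the maps are Möbius. Let $\Sigma_k$ be the largest modulus on $\{|z|\le8\}$ of the Schwarzian derivatives of the maps of $\zeta_k$. For $n=4$, (2) gives $q\lambda^2\le1/8$. For small $\varepsilon$, the chain rule for the Schwarzian then gives $\Sigma_{k+4}\le\Sigma_k/2$. Since $(\Sigma_k)_{k\in\mathbb Z}$ is bounded, it vanishes. ∎

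## 4. Proof of Theorem B

**Real points of $W^s$.** Take a real forward orbit in the $\mathcal V_k$. Let $\ell_j^k=s_j-s_{j-1}$ be the signed lengths of its pieces at time $k$. We first show that they are positive.

Consider the branch of $\mathcal R^n$ at $\omega_k$. The *tower* over the $i$-th new piece has floors $p(\lambda[\hat s_{i-1},\hat s_i])$, where $p$ runs over the proper initial subwords of $w_i$. For real tuples very near $\omega_k$, the floors tile the old pieces as they do for $\omega_k$. The resulting equalities between endpoints persist on $\mathcal V_k$ by the identity theorem, provided $\varepsilon$ is small in terms of $n$.

So $\ell_j^k$ is the sum of the signed lengths of the floors that tile the $j$-th piece of the model. A floor of the $i$-th tower contributes $\ell_i^{k+n}$ times a factor in $(0,2^{1-n}]$.

Fix $n$ with $(K+2)2^{1-n}\le1/2$, and let $d_k=\max_j\max(0,-\ell_j^k)$. There are two kinds of pieces.

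* A piece of the model of length at least $\lambda$ keeps a positive length when $\varepsilon$ is small, by (2).
* A shorter piece contains at most one floor of each tower, because in the model two floors of one tower differ by a shift of at least $\lambda$.

Hence $d_k\le d_{k+n}/2$. Since $(d_k)$ is bounded, $d_k=0$.

Suppose $\ell_j^k=0$. Applying the sum formula one step at a time, we see that every later piece whose tower visits the $j$-th piece has length zero. The model is minimal, so eventually all towers visit that piece. This is impossible, since the lengths always sum to more than $1$.

Thus all tuples of the orbit are ordered, and at each step the floors are arranged as in the model. The branches are therefore first return maps, and the towers of every level are arranged as in the model. So the orbit of $0$ and the marked points have the same cyclic order as for $\omega_0$. By Denjoy's theorem, the combinatorics agree.

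**The converse.** Let $\varepsilon'\ll\varepsilon$ and $\delta\ll\varepsilon'$. Take an ordered tuple with the combinatorics of $\omega_0$ and with $|x_0|\le\varepsilon'$. Its renormalizations use the same words as those of $\omega_0$, and have the combinatorics of the $\omega_k$. We show by induction that $|y_k|\le\varepsilon'$ and $|u_k|\le\varepsilon$.

The branches preserve the set of translation tuples $\{\beta=0,\ y=0\}$. Hence
$$|y_{k+1}|\le\tfrac45|y_k|+C\delta\le\varepsilon',\qquad |u_{k+1}|\le C\varepsilon .$$
Suppose that $|u_{k+1}|>\varepsilon$ can occur for arbitrarily small $\varepsilon'$. Passing to a subsequence, we get models converging to a translation tuple $\omega_*$, and tuples with the same combinatorics converging to $\omega_*+u_*$, where $0\ne u_*\in U$.

The numbers of type $M$ form a compact set, so $\omega_*$ is an irrational rotation. By continuity of the rotation number, $\omega_*+u_*$ has the same $\theta$. By unique ergodicity, the invariant measures of the tuples converge to normalized Lebesgue measure. So their conjugacies to the models converge to the identity, and the limiting marked points agree too. Thus $u_*=0$, a contradiction. ∎

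## 5. Proof of Theorem C

This section is independent of Sections 3 and 4. The idea is that the nonlinearity of $f$ along a tower is almost the total break times the length of the tower. This gives a closed inequality for the distortion of $h$ at different scales. Equidistribution of towers is used in a related way in [SK, CS1].

Here $c,C$ depend only on $M$, while $C'$ may also depend on $f,g,\kappa$. Put
$$b=\sum_x\beta_f(x)=\int f''/f'=\int g''/g',\qquad |b|\le\delta .$$

### 5.1. Reduction to small variation

We follow Navas [N]. The functions $(\psi\circ f)f'-\psi$, with $\psi$ smooth and of mean zero, are dense among the $L^1$ functions of mean zero. Indeed, if $u\in L^\infty$ annihilates them, then $u\circ f^{-1}-u$ is constant. The constant is zero because $u$ is bounded, so $u$ is constant by ergodicity.

Choose $\psi$ with $\|f''/f'-b+(\psi\circ f)f'-\psi\|_{L^1}\le\delta$. Conjugate $f$ by a smooth diffeomorphism $\chi$ with $\chi''/\chi'=\psi$. The breaks are unchanged, and now $\operatorname{Var}\log f'\le3\delta$. Do the same for $g$.

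### 5.2. Scales and discrepancy

Let $R$ be the rotation by the rotation number $\rho$, and write $f=HRH^{-1}$ and $\tilde H=hH$. Define probability measures $m(I)=|H(I)|$ and $\tilde m(I)=|\tilde H(I)|$. The Jacobian of $R^i$ is $(f^i)'\circ H$ for $m$, and $(g^i)'\circ\tilde H$ for $\tilde m$.

Let $L=500(M+1)$ and $r_0=1$. Choose denominators $Q_1<Q_2<\cdots$ of convergents of $\rho$ so that $r_n=\operatorname{dist}(Q_n\rho,\mathbb Z)$ satisfies $500\le r_n/r_{n+1}\le L$. Any $Q_n$ consecutive points of an $R$-orbit are $r_n$-separated and $Cr_n$-dense.

An *$n$-arc* is an arc with length in $[r_n/2,r_n]$. Fix nested dyadic partitions $\mathcal P_n$ into $n$-arcs, with $\mathcal P_0$ trivial.

Assume $3\delta\le1/(2L^2)$. The map $F=R^{Q_{n+1}}$ is the shift by $\pm r_{n+1}$. Let $w_i$ be the $m$-Jacobian of $F^i$. By Denjoy's inequality, $|\log w_1|\le3\delta$. On an arc $J_0$ of length $r_{n+1}$, the variation of $\log w_1$ is also at most $3\delta$, because the first $Q_{n+1}$ images of $J_0$ under $R$ are disjoint. Therefore
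$$\tfrac12\le w_i\le2\quad(|i|\le L^2),\qquad \sum_{0\le i<L}\operatorname{Var}_{J_0}w_i\le1. \tag{8}$$

For an $(n+1)$-arc $I$ inside an $n$-arc $J$, it follows that
$$c\le m(I)/m(J)\le1/100. \tag{9}$$
Indeed, $J$ contains $200$ disjoint shifts of $I$ by multiples of $r_{n+1}$, and $J$ is covered by the shifts $I+ir_{n+2}$ with $|i|\le L^2$. The same estimates hold for $\tilde m$.

For a nonatomic measure $\nu$ of full support, define
$$\Delta_n(\nu)=\sup\left|\frac{\nu(I)}{\nu(J)}-\frac{m(I)}{m(J)}\right|\le1,$$
the supremum being over all $n$-arcs $J$ and all subarcs $I\subset J$. Integration by parts gives, for an $n$-arc $J$,
$$\Big|\int_J\Phi\,d\nu\Big|\le\Delta_n(\nu)\,\nu(J)\operatorname{Var}_J\Phi\qquad\text{if }\int_J\Phi\,dm=0. \tag{10}$$

**Lemma 2.** *Let $\nu$ be $\tilde m$, or $(1+1_T)m$ for a Borel set $T$. Write the $\nu$-Jacobian of $F=R^{Q_{n+1}}$ as $(1+e)w_1$. If $\int_J|e|\,d\nu\le\gamma\,\nu(J)$ for all $n$-arcs $J$, then*
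$$\Delta_n(\nu)\le\tfrac15\Delta_{n+1}(\nu)+C\gamma .$$

*Proof.* Lift $I\subset J$ to the line and put $a=1_I-\frac{m(I)}{m(J)}1_J$. Let $J_0$ be the end segment of $J$, of length $r_{n+1}$, whose images $F^iJ_0$, $0\le i<L$, cover $J$. On $J_0$, put
$$\Phi=\sum_{0\le i<L}(a\circ F^i)\,w_i .$$
Then $\int_{J_0}\Phi\,dm=\int a\,dm=0$. By (8), $\operatorname{Var}_{J_0}\Phi\le2\operatorname{Var}a+1\le9$.

For each $F^iJ_0$ that meets $J$, pull the integral $\int_{F^iJ_0}a\,d\nu$ back to $J_0$ one step at a time. Each step makes an error of at most $2\int_J|e|\,d\nu$. Together with (10), this gives
$$\Big|\int a\,d\nu\Big|\le\Big|\int_{J_0}\Phi\,d\nu\Big|+C\gamma\,\nu(J)\le9\Delta_{n+1}(\nu)\,\nu(J_0)+C\gamma\,\nu(J).$$
By (9), $\nu(J_0)\le\nu(J)/50$. Divide by $\nu(J)$. ∎

### 5.3. Towers

Write $\Delta_n=\Delta_n(\tilde m)$ and $\sigma=2^{-\kappa}$. An *$n$-tower* is a union $T=\bigcup_{0\le i<j}R^iI$, where $I$ is an arc with $|I|\le r_n$, and $j\le Q_n$. Its floors are disjoint.

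**Lemma 3.** *For every $n$-tower $T$,*
$$|\tilde m(T)-m(T)|\le C\sum_{k\le n}5^{k-n}\Delta_k,\qquad \Big|\int_{H(T)}\frac{f''}{f'}-b\,m(T)\Big|\le C'\sigma^n .$$
*The second estimate also holds for $g,\tilde H,\tilde m$.*

*Proof.* Let $\nu=(1+1_T)m$, $k<n$ and $Q=Q_{k+1}$. In Lemma 2 at scale $k$, we have $|e|\,d\nu=|1_T\circ R^Q-1_T|\,dm$. This measure is supported on the arcs $R^iI$ with $-Q\le i<0$ or $j-Q\le i<j$.

At most $C$ of these arcs meet a given $k$-arc $J$. By (9), each meets it in measure at most $C\,100^{k-n}m(J)$. So
$$\Delta_k(\nu)\le\tfrac15\Delta_{k+1}(\nu)+C\,100^{k-n}.$$
Since $\Delta_n(\nu)\le1$, iteration gives $\Delta_k(\nu)\le C5^{k-n}$.

Let $a_k$ be the conditional expectation of $1_T$ on $\mathcal P_k$ with respect to $m$. It equals $\nu(J)/m(J)-1$ on $J\in\mathcal P_k$, and $a_0=m(T)$. Using (9), we get
$$|a_{k+1}-a_k|\le C5^{k-n},\qquad |a_k-m(T)|\le C5^{k-n}\qquad(k<n). \tag{11}$$

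Now write
$$\tilde m(T)-m(T)=\sum_{k<n}\int(a_{k+1}-a_k)\,d\tilde m+\int(1_T-a_n)\,d\tilde m .$$
On each atom of $\mathcal P_k$, the function $a_{k+1}-a_k$ has $m$-mean zero and variation at most $C5^{k-n}$. On each atom of $\mathcal P_n$, the function $1_T-a_n$ has $m$-mean zero and variation at most $C$. So (10) gives the first estimate.

For the second, let $\mathcal N=(f''/f')\circ H$ and $k=\lfloor n/2\rfloor$. Let $\mathcal N_k$ be the conditional expectation of $\mathcal N$ on $\mathcal P_k$. The function $f''/f'$ is piecewise $\kappa$-Hölder, and the atoms have $m$-measure at most $100^{-k}$. Hence $\|\mathcal N-\mathcal N_k\|_{L^1(m)}\le C'100^{-\kappa k}$. By (11),
$$\int_T\mathcal N_k\,dm=\int\mathcal N_k\,a_k\,dm=b\,m(T)+O(5^{k-n}).$$
Both errors are at most $C'\sigma^n$. The statement for $g$ follows by symmetry. ∎

### 5.4. Closing the inequality

Let $\varphi=\log g'\circ\tilde H-\log f'\circ H$ and $S_j=\sum_{i<j}\varphi\circ R^i$. The breaks match, so $\varphi$ is continuous. It has Lebesgue mean zero, because the $S_{Q_n}$ are uniformly bounded by Denjoy's inequality.

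For an $n$-tower $T$ of height $j$ over the arc $[x,y)$,
$$S_j(y)-S_j(x)=\int_{\tilde H(T)}\frac{g''}{g'}-\int_{H(T)}\frac{f''}{f'} .$$
By Lemma 3, the modulus of this difference is at most
$$\eta_n:=C\delta\sum_{k\le n}5^{k-n}\Delta_k+C'\sigma^n .$$
For $j<Q_n$, the same bound applies to
$$S_{Q_n}(R^jx)-S_{Q_n}(x)=S_j(R^{Q_n}x)-S_j(x).$$
The points $R^jx$ are $Cr_n$-dense, so $S_{Q_n}$ has oscillation at most $C\eta_n$. Its mean is zero, so $|S_{Q_n}|\le C\eta_n$.

Apply Lemma 2 to $\nu=\tilde m$, for which $1+e=\exp S_{Q_{n+1}}$. We obtain
$$\Delta_n\le\tfrac15\Delta_{n+1}+C\delta\sum_{k\le n+1}5^{k-n}\Delta_k+C'\sigma^n. \tag{12}$$

For $t>0$, let $\Gamma=\sup_n\Delta_n/(\sigma^n+t)$, which is finite. Since $\sigma\ge1/2$, we have $\sigma^k+t\le2^{n-k}(\sigma^n+t)$ for $k\le n$. So (12) gives $\Gamma\le(\frac15+7C\delta)\Gamma+C'$. Choose $\delta=\delta(M)$ with $\frac15+7C\delta\le\frac12$, and let $t\to0$. Then
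$$\Delta_n\le2C'\sigma^n .$$

Finally, put $Z(J)=\log\big(\tilde m(J)/m(J)\big)$. By (9), $|Z(I)-Z(J)|\le\Delta_n/c$ for an $(n+1)$-arc $I$ inside an $n$-arc $J$. So the step functions given by $Z$ on $\mathcal P_n$ converge uniformly, at rate $\sigma^n$, to a function $u$ with $\tilde m=e^um$.

Suppose $r_{n+2}<\operatorname{dist}(x,y)\le r_{n+1}$. The atoms of $\mathcal P_{n+1}$ containing $x$ and $y$ lie in a common $n$-arc, so $|u(x)-u(y)|\le C'\sigma^n$. By (9), $\operatorname{dist}(Hx,Hy)\ge c^{\,n+2}$. Hence $h'=\exp(u\circ H^{-1})$ is positive and Hölder continuous, with exponent $\alpha=\log\sigma/\log c$. ∎
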